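\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Simple Ore domains of arbitrary stable rank}
\author{Claude}
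\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D30, 16H05, 16U20, 19A13, 19B10}

\begin{abstract}
If $k$ is any field and $n\geq 1$, then we show that there is a simple Ore domain with centre $k$ whose Bass stable rank is exactly $n+1$. It has a projective right ideal which needs $n+1$ generators and a projective module of rank $n$ with no nonzero free summand. We also give an example of a simple Ore domain with centre $k$ which has non-free stably free modules of every positive rank. As a consequence, in every characteristic each of the values $1,2,\ldots,\infty$ is the stable rank of a simple Ore domain.
\end{abstract}

\maketitle

\section{Introduction}

We shall be concerned with unimodular rows and projective modules over simple rings. By an Ore domain we mean a domain which satisfies both the left and the right Ore condition.

Bass showed in \cite{bass} that a commutative noetherian ring of dimension $d$ has stable rank at most $d+1$, and Vaserstein showed in \cite{vas} that this bound is attained. For a simple noetherian ring of Krull dimension $d$, Stafford proved that the stable rank is at most $d+1$ and that every right ideal is generated by $d+1$ elements (\cite{st76}, \cite{st77}). He then found in \cite{st78} that the dimension plays no role for the Weyl algebras in characteristic zero. Their stable rank is two, their right ideals have two generators, and their projective modules of rank at least two are free. Recently Albert--Moser--Philipp \cite{amp} proved his conjecture that finitely generated torsion modules over these algebras are cyclic.

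It is an old problem to decide how much of this is a consequence of simplicity. Simplicity alone is not enough, since Villadsen constructed in \cite{vil} simple $C^*$-algebras of every stable rank. But his algebras have infinitely many orthogonal idempotents, and his argument depends on the topology of complex vector bundles. They leave open what happens for orders in division rings, such as the Weyl algebras. To our knowledge no simple Ore domain of stable rank greater than two has been exhibited.

In this article we settle the problem for Ore domains, over an arbitrary field.

\begin{theorem}\label{A}
Let $k$ be a field and $n\geq 1$. There is a simple Ore domain $R$ with centre $k$ such that
\begin{enumerate}[\rm(1)]
\item the stable rank of $R$ is $n+1$;
\item $R$ has a projective right ideal which is generated by $n+1$ elements but not by $n$ elements;
\item $R$ has a projective right module of rank $n$ which does not map onto $R$.
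\end{enumerate}
\end{theorem}

We also show that cancellation can fail in all ranks at once.

\begin{theorem}\label{B}
Let $k$ be a field. There is a simple Ore domain $R$ with centre $k$ which has, for every $n\geq2$, a unimodular row of length $n$ that is not a row of an invertible matrix. Thus $R$ has non-free stably free modules of every positive rank, and its stable rank is infinite.
\end{theorem}

These rings are ascending unions of Azumaya algebras, and they are countable if $k$ is. The construction gives no chain condition, so the problem for simple \emph{noetherian} rings is not settled here (see Question \ref{question}).

We take from Villadsen \cite{vil} the following idea. One reaches a simple limit by adding constant representations as diagonal blocks, and one twists these blocks by line bundles so that an Euler class survives. Two further steps are needed. The first, in Section \ref{obs}, is an algebraic obstruction on a variety whose dimension is small enough to give the exact stable rank. It combines Suslin's use of reciprocity laws in \cite{sus} (compare also \cite{tot}) with the hypersurface complements used by Mohan Kumar in \cite{mk}. The second, in Section \ref{lift}, removes the zero divisors. We show that a block diagonal representation of a suitable domain can be lifted, modulo an ideal in the Jacobson radical, to an embedding in a larger domain. For Theorem \ref{B} we replace the first step by a twisted form of an argument of Mohan Kumar and Nori (see \cite{swan}).

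{\bf Throughout, $k$ is a fixed field, rings are $k$-algebras with $1\neq0$, ring homomorphisms are $k$-linear, and projective modules are finitely generated.}

\section{Preliminaries}

A row $(v_1,\ldots,v_m)$ over a ring $R$ is unimodular if $\sum v_iR=R$.

\begin{definition}(Stable rank)
A unimodular row $(v_1,\ldots,v_m,u)$ is \emph{reducible} if $(v_1+uf_1,\ldots,v_m+uf_m)$ is unimodular for some $f_i\in R$. The \emph{stable rank} $\sr(R)$ is the least $m\geq1$ such that all unimodular rows of length $m+1$ are reducible, and is $\infty$ if there is no such $m$.
\end{definition}

All unimodular rows of length greater than $\sr(R)$ are reducible \cite{vas}, and a reducible row is the first row of an invertible matrix. The stable rank does not change when one factors out an ideal contained in the Jacobson radical. A bound $\sr\leq m$ passes to finite products and to ascending unions.

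The following is a standard general position argument.

\begin{lemma}\label{upper}
Let $C$ be a commutative affine algebra over an infinite field $K$ and $P$ a projective $C$-module of constant rank $d\geq1$. If $\dim C\leq nd$, then $\sr(\End_C(P))\leq n+1$.
\end{lemma}

\begin{proof}
A row of length $m$ over $\End_C(P)$ is a map $P^m\to P$, and it is unimodular if and only if this map is onto. So let $(v,u):P^{n+1}\oplus P\to P$ be onto. We need $f:P^{n+1}\to P$ such that $v+uf$ is onto.

Let $H$ be a finite dimensional $K$-subspace of $\Hom_C(P^{n+1},P)$ which generates it over $C$, viewed as an affine space. Let $Y$ be the bundle of lines in $P^*$, so that $\dim Y\leq nd+d-1$. Let $\Sigma\subset Y\times H$ be the closed set of pairs $(\lambda,f)$ with $\lambda(v+uf)=0$. Consider a geometric point $\lambda$ of $Y$. If $\lambda u=0$, then $\lambda v\neq0$ and the fibre of $\Sigma$ is empty. If $\lambda u\neq0$, the fibre is an affine subspace of codimension $(n+1)d$. Hence $\dim\Sigma<\dim H$. Any $K$-point $f$ of $H$ outside the closure of the image of $\Sigma$ will do.
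\end{proof}

An algebra $A$ over a commutative ring $Z$ is Azumaya of degree $d$ if it becomes isomorphic to the algebra of $d\times d$ matrices over an \'etale covering of $\Spec Z$. This can be tested after a faithfully flat extension of $Z$. Such an $A$ is projective over $Z$, its centre is $Z$, and its ideals are extended from $Z$ (\cite{ko}, Chapter III). If $A$ is a domain and $F$ is the fraction field of $Z$, then $A\otimes_ZF$ is a division algebra. We call it the division ring of $A$. In particular $A$ is then an Ore domain.

\begin{definition}(Splitting)
Let $A$ be Azumaya of degree $d$ over $Z$. Let $C$ be a commutative ring and $P$ a projective $C$-module of constant rank $d$. A \emph{splitting} of $A$ on $P$ is a homomorphism $\rho:A\to\End_C(P)$ which maps $Z$ into the scalars $C$.
\end{definition}

A splitting induces an isomorphism $A\otimes_ZC\simeq\End_C(P)$. Indeed, both sides are projective over $C$, and at each residue field we have a homomorphism between simple algebras of the same dimension.

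\begin{definition}(Strong domain)
A ring $A$ is a \emph{strong domain} if $A\otimes_kB$ is a domain for every domain $B$.
\end{definition}

\begin{lemma}\label{strong}
The class of strong domains contains $k$. It is closed under subalgebras, tensor products over $k$, polynomial extensions, skew Laurent extensions $A[\theta^{\pm1};\sigma]$, formal power series extensions, and localization at nonzero central elements.
\end{lemma}

\begin{proof}
For power series use the embedding $A[[t]]\otimes_kB\subset(A\otimes_kB)[[t]]$. For tensor products use associativity. The other operations commute with $-\otimes_kB$ and take domains to domains.
\end{proof}

We now fix some fields. Put $\kappa=\max(|k|,\aleph_0)$, and let $\Omega$ be an algebraically closed extension of $k$ of transcendence degree $\kappa$. Every extension field of $k$ of cardinality at most $\kappa$ embeds in $\Omega$. With independent variables $a_i,b_i$ put
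$$K_0=k(a_1,a_2,\ldots,b_1,b_2,\ldots)\subset K=\Omega(a_1,a_2,\ldots,b_1,b_2,\ldots).$$
Note that $|K|=\kappa$.

\begin{definition}(Admissible ring, generic splitting)
A ring $A$ is \emph{admissible} of degree $d$ if it is a strong domain of cardinality at most $\kappa$ and is Azumaya of degree $d$ over its centre. An embedding of the centre in $\Omega$ gives a splitting $\omega:A\to\M_d(\Omega)$. We fix one and call it the \emph{generic splitting}. It factors through the division ring of $A$, so $\omega(a)$ is invertible for every $a\neq0$.
\end{definition}

We write $K^M_*(F)$ for the Milnor $K$-theory of a field $F$. It is a graded commutative ring. For (1) and (2) below see (\cite{mil}, Lemmas 1.3, 2.1), and for (3) see \cite{sus} or (\cite{rost}, \S\S 1, 2).

\begin{theorem}\label{milnor}
Let $F$ be a field.
\begin{enumerate}[\rm(1)]
\item If $u_1,\ldots,u_r\in F^*$, $r\geq1$, have sum $0$ or $1$, then $\{u_1,\ldots,u_r\}=0$.
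\item A discrete valuation $\nu$ of $F$ with residue field $F_\nu$ has a residue map $\partial_\nu:K^M_*(F)\to K^M_{*-1}(F_\nu)$. It equals $\nu$ in degree one, and $\partial_\nu(\alpha\cdot\{u\})=\partial_\nu(\alpha)\cdot\{\bar u\}$ for every $\nu$-unit $u$.
\item A finite extension $F/K$ has a norm map $N_{F/K}:K^M_*(F)\to K^M_*(K)$, whose composite with $K^M_*(K)\to K^M_*(F)$ is multiplication by $[F:K]$. If $F$ is a function field in one variable over $K$ and $\alpha\in K^M_*(F)$, then $\sum_\nu N_{F_\nu/K}\partial_\nu(\alpha)=0$, where $\nu$ runs over the normalized discrete valuations of $F$ which are trivial on $K$.
\end{enumerate}
\end{theorem}

By (2), the residue of a symbol is zero if all its entries are units, or if one entry is a unit with residue class $1$.

\begin{definition}(The varieties $U_m$)
For $m\geq0$ let $q_m=z_0^2-b_1z_1^2-\cdots-b_mz_m^2$, and let $U_m\subset\PP^m_K$ be the affine open set $q_m\neq0$. Its base point is $o=(1:0:\cdots:0)$. We write $\gamma$ for the restriction of $\OO(-1)$ to $U_m$. Each $z_i$ is a map $\gamma\to\OO$, and the image of $(z_1,\ldots,z_m):\gamma^{\oplus m}\to\OO$ is the ideal of $o$. Note that $U_0$ is a point.
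\end{definition}

\begin{lemma}\label{symbols}
Put $a_i'=a_i/(a_i-1)$.
\begin{enumerate}[\rm(1)]
\item The symbol $\{a_1',\ldots,a_N',b_1,\ldots,b_m\}$ is not divisible by $2$ in $K^M_*(K)$.
\item If $q_m$ has a nontrivial zero over an extension $F$ of $K$, then $\{b_1,\ldots,b_m\}$ is divisible by $2$ in $K^M_*(F)$. If moreover $F/K$ is finite, then $[F:K]$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries in (1) are part of a system of independent variables generating $K$ over $\Omega$. Successive residues along them take the symbol to $1\in\ZZ$.

In (2) scale the zero so that $z_0$ is $0$ or $1$. The set $S=\{j\geq1:z_j\neq0\}$ is not empty, and $\sum_{j\in S}b_jz_j^2$ is $0$ or $1$. So the symbol with entries $b_jz_j^2$, $j\in S$, vanishes. Modulo $2$ it agrees with the symbol with entries $b_j$, $j\in S$, and the first assertion follows. For the second take norms and use (1) with $N=0$.
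\end{proof}

\section{An obstruction to surjectivity}\label{obs}

In this section we describe a class of maps which are never onto, and we show that the class is stable under the addition of twisted summands.

\begin{definition}\label{model}(Model ring, obstructed map)
A \emph{model ring} is the coordinate ring $C$ of a $K$-variety
$$V=\Af^N\times U_{m_1}\times\cdots\times U_{m_r},\qquad N,r\geq0.$$
Let $x_1,\ldots,x_N$ be the coordinates on $\Af^N$ and $h=\prod_{i=1}^Nx_i(x_i-1)$. Let $\m\subset C$ be the ideal of the base point $w=(a_1,\ldots,a_N,o,\ldots,o)$. Note that $h(w)\neq0$.

A linear map $s:E\to C$ is \emph{obstructed} if $E$ is projective of rank $\dim C$ and $s$ is congruent modulo $hC$ to a linear map with image $\m$.
\end{definition}

If $N=0$, then $h=1$. In that case the condition only says that $E$ has rank $\dim C$ and maps onto $\m$.

\begin{proposition}\label{notonto}
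An obstructed map is not onto.
\end{proposition}

\begin{proof}
Suppose that $s_1:E\to C$ is onto and is congruent modulo $hC$ to a map $s_0$ with image $\m$. Let $\Gamma\subset V\times\Af^1$ be the zero scheme of $(1-t)s_0+ts_1$. It meets neither $h=0$ nor $t=1$, and its intersection with $t=0$ is the reduced point $p=(w,0)$.

Locally $\Gamma$ is defined by $\dim C$ equations in a variety of dimension $\dim C+1$. So $\OO_{\Gamma,p}$ has dimension at least one. Its maximal ideal is generated by $t$, hence it is a discrete valuation ring. Thus exactly one component $\Gamma_0$ of $\Gamma$ passes through $p$, and $\Gamma_0$ is a curve. Let $F$ be its function field and put
$$\alpha=\Big\{\frac{t}{t-1},\frac{x_1}{x_1-1},\ldots,\frac{x_N}{x_N-1},b_1,\ldots,b_m\Big\}\in K^M_*(F),$$
where $m=\max(0,m_1,\ldots,m_r)$. We compute $\partial_\nu(\alpha)$ for each discrete valuation $\nu$ of $F/K$.

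\smallskip\noindent
{\bf Case 1.} One of $t,x_1,\ldots,x_N$ has a pole at $\nu$. The corresponding entry of $\alpha$ is a unit with residue class $1$. So $\partial_\nu(\alpha)=0$.

\smallskip
In the remaining cases $\nu$ has a centre on $\Af^N\times\prod\PP^{m_j}\times\Af^1$.

\smallskip\noindent
{\bf Case 2.} The centre lies outside $V\times\Af^1$. Then some $q_{m_j}$ has a nontrivial zero over $F_\nu$. Since $\partial_\nu(\alpha)$ is a multiple of $\{b_1,\ldots,b_m\}$, it is divisible by $2$ by Lemma \ref{symbols}(2).

\smallskip\noindent
{\bf Case 3.} The centre lies in $V\times\Af^1$, and hence on the closed curve $\Gamma_0$. If it is not $p$, all entries of $\alpha$ are units and $\partial_\nu(\alpha)=0$. Exactly one $\nu$ has centre $p$. It has residue field $K$ and uniformizer $t$, so $\partial_\nu(\alpha)=\{a_1',\ldots,a_N',b_1,\ldots,b_m\}$.

\smallskip
By Theorem \ref{milnor}(3) the last symbol is divisible by $2$ in $K^M_*(K)$. This contradicts Lemma \ref{symbols}(1).
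\end{proof}

\begin{lemma}\label{persist}
Let $C$ be a model ring and $s:E\to C$ an obstructed map. Let $F_1,\ldots,F_l$ be projective $C$-modules of rank $m$. Put $C'=C\otimes_KK[U_m^{\,l}]$, and let $\gamma_j$ be the invertible $C'$-module which comes from $\gamma$ on the $j$-th new factor. Then
$$(s,0,\ldots,0):(E\otimes_CC')\oplus\bigoplus_{j=1}^l(F_j\otimes_C\gamma_j)\longrightarrow C'$$
is obstructed.
\end{lemma}

\begin{proof}
The ring $C'$ is a model ring with the same $h$, and the source has rank $\dim C'$. Let $s_0\equiv s$ have image $\m$. Choose $\lambda_{j1},\ldots,\lambda_{jm}\in F_j^*$ which give a basis of $F_j^*/\m F_j^*$, and put $g_j=\sum_{i=1}^m\lambda_{ji}\otimes z_i:F_j\otimes\gamma_j\to C'$. The map $(s_0,hg_1,\ldots,hg_l)$ is congruent to $(s,0,\ldots,0)$ modulo $h$, and its image contains $\m C'$. In $C'/\m C'=K[U_m^{\,l}]$ the element $h$ is a nonzero constant, and the image of $g_j$ is the ideal of $o$ in the $j$-th factor. So the image of the whole map is the ideal of the base point.
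\end{proof}

\section{Lifting to a domain}\label{lift}

Here we lift a representation with two diagonal blocks to an embedding of admissible rings. The lift is built from a skew Laurent ring whose variable interchanges the blocks. The first lemma provides the twisting of the blocks.

\begin{lemma}\label{idem}
Let $A$ be admissible of degree $d$. For $j=1,2$ let $\rho_j:A\to\End_C(P_j)$ be a splitting and $V_j$ a projective $C$-module of constant rank $d$. Then there are an admissible ring $\tilde A\supset A$ of degree $d$, splittings $\tilde\rho_j$ of $\tilde A$ on $P_j$ which extend $\rho_j$, and an idempotent $e\in\M_r(\tilde A)$ such that
\begin{enumerate}[\rm(1)]
\item $e$ has rank one over the division ring of $\tilde A$;
\item $\tilde\rho_j(e)P_j^r\simeq V_j$ for $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the centre of $A$, $F$ its fraction field and $D=A\otimes_ZF$. Since $P_j$ is a projective generator, there is an $r$ such that $V_j$ is the image of an idempotent $e_j\in\End_C(P_j^r)=\M_r(A)\otimes_{Z,\rho_j}C$ for both $j$.

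Consider the functor which assigns to a commutative $Z$-algebra $Z'$ the set of idempotents of $\M_r(A)\otimes_ZZ'$ that become $rd\times rd$ matrices of rank $d$ at every geometric point. Idempotency is a closed condition and the rank of an idempotent is locally constant. So the functor is represented by a finitely presented $Z$-algebra $\tilde Z$. \'Etale locally on $\Spec Z$ the scheme $\Spec\tilde Z$ is $\GL_{rd}/(\GL_d\times\GL_{rd-d})$. Hence it is smooth over $Z$ with geometrically integral fibres.

By flatness $\tilde Z$ embeds in the domain $\tilde Z\otimes_ZF$. This domain embeds in its completed local ring at the $F$-point $\diag(1,0,\ldots,0)\in\M_r(D)$, which is a power series ring $F[[t_1,\ldots,t_s]]$. Therefore
$$A\subset\tilde A:=A\otimes_Z\tilde Z\subset D[[t_1,\ldots,t_s]],$$
and $\tilde A$ is admissible by Lemma \ref{strong}. Let $e$ be the universal idempotent. It satisfies (1) because the division ring of $\tilde A$ has degree $d$. The idempotent $e_j$ corresponds to a homomorphism $\tilde Z\to C$ which extends $\rho_j|_Z$. Together with $\rho_j$ this defines $\tilde\rho_j$, and $\tilde\rho_j(e)=e_j$.
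\end{proof}

\begin{proposition}\label{lifting}
Let $A,\rho_j,P_j,V_j$ be as in Lemma \ref{idem}, with $|C|\leq\kappa$. Let $A$ act on
$$P^+=(P_1\otimes_CV_1)\oplus(P_2\otimes_CV_2)$$
through $\rho_1$ and $\rho_2$. There is an admissible ring $A^+\supset A$ of degree $2d^2$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The action of $A$ extends to a surjective splitting $A^+\to\End_C(P^+)$ whose kernel lies in the Jacobson radical of $A^+$.
\item An element of $A$ which is central in $A^+$ belongs to $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{idem} with $V_1$ and $V_2$ interchanged, so that $\tilde\rho_2(e)P_2^r\simeq V_1$ and $\tilde\rho_1(e)P_1^r\simeq V_2$. Let $\tilde Z$ be the centre of $\tilde A$.

\smallskip\noindent
{\bf Step 1. A skew Laurent ring.} Let $\tau$ be a central variable and put
$$B=(\tilde A\otimes_k\tilde A)[\tau,(2\tau-1)^{-1}],\qquad T=(\tilde Z\otimes_k\tilde Z)[\tau,(2\tau-1)^{-1}].$$
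Then $B$ is Azumaya of degree $d^2$ over $T$. Let $\sigma$ be the automorphism of $B$ of order two given by $\sigma(a\otimes b)=b\otimes a$ and $\sigma(\tau)=1-\tau$. The ring $\Lambda=B[\theta^{\pm1};\sigma]$ is a strong domain by Lemma \ref{strong}. Put $T_1=T[\theta^{\pm2}]$ and $Z_1=T^\sigma[\theta^{\pm2}]$. The subring $Z_1$ is central in $\Lambda$. We claim that $\Lambda$ is Azumaya of degree $2d^2$ over it.

Since $\tau-\sigma(\tau)$ is a unit, $T_1$ is free over $Z_1$ with basis $1,\tau$, and $T_1\otimes_{Z_1}T_1\simeq T_1\times T_1$. Let $\varepsilon$ be the idempotent of the factor given by multiplication. In $\Lambda\otimes_{Z_1}T_1$ it commutes with $B$ and satisfies $\theta\varepsilon\theta^{-1}=1-\varepsilon$. So $\Lambda\otimes_{Z_1}T_1$ is the ring of $2\times2$ matrices over its corner at $\varepsilon$. As $\Lambda=B[\theta^{\pm2}]\oplus B[\theta^{\pm2}]\theta$ and $\varepsilon\theta\varepsilon=0$, this corner is isomorphic to $B[\theta^{\pm2}]$, which is Azumaya of degree $d^2$ over $T_1$. The claim follows by faithfully flat descent.

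\smallskip\noindent
{\bf Step 2. A splitting of $\Lambda$.} On $P=(P_1\otimes_CP_2)\oplus(P_2\otimes_CP_1)$ let $a\otimes b$ act by
$$\big(\tilde\rho_1(a)\otimes\tilde\rho_2(b)\big)\oplus\big(\tilde\rho_2(a)\otimes\tilde\rho_1(b)\big).$$
Let $\tau$ act by $0\oplus1$, and let $\theta$ interchange the two summands by $p\otimes p'\mapsto p'\otimes p$. Then $2\tau-1$ acts invertibly and conjugation by $\theta$ induces $\sigma$. So we get a homomorphism $\rho:\Lambda\to\End_C(P)$. An element of $T$ acts by a scalar on each summand, and $\sigma$ interchanges the two scalars. Also $\rho(\theta^2)=1$. Hence $\rho(Z_1)\subset C$, and $\rho$ is a splitting.

\smallskip\noindent
{\bf Step 3. Twisting.} Put $\bar e=1\otimes e\in\M_r(\Lambda)$ and $A'=\bar e\M_r(\Lambda)\bar e$. Let $\Delta$ be the division ring of $\Lambda$. It is a strong domain. The embedding $b\mapsto1\otimes b$ extends to the division rings, so $\bar e$ has rank one over $\Delta$. Thus $A'\subset\bar e\M_r(\Delta)\bar e\simeq\Delta$, and $A'$ is a strong domain. Since $Z_1$ is a domain, $\bar e$ has rank $2d^2$ at every geometric point of $\Spec Z_1$. So $A'$ is Azumaya of degree $2d^2$ over $Z_1$.

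The elements $a\otimes1$ commute with $\bar e$, so $a\mapsto(a\otimes1)\bar e$ embeds $A$ in $A'$. The map $\rho$ gives a splitting of $A'$ on
$$\rho(\bar e)P^r=\big(P_1\otimes\tilde\rho_2(e)P_2^r\big)\oplus\big(P_2\otimes\tilde\rho_1(e)P_1^r\big)\simeq P^+,$$
which extends the given action of $A$.

Suppose $a\in A$ is central in $A'$. Then $(a\otimes1-z)\bar e=0$ for some $z\in Z_1$. Since $\Lambda$ is a domain, $a\otimes1=z$ commutes with $\theta$. So $a\otimes1=1\otimes a$, which means that $a\in k$.

\smallskip\noindent
{\bf Step 4. Localization.} Adjoin at most $\kappa$ polynomial variables to $Z_1$, and extend $Z_1\to C$ to a surjection $Z_2\to C$ from the resulting ring. Let $I$ be its kernel. Put $Z^+=(1+I)^{-1}Z_2$ and $A^+=A'\otimes_{Z_1}Z^+$. This ring contains $A'$ and is admissible by Lemma \ref{strong}. We have
$$A^+/IA^+=A'\otimes_{Z_1}C\simeq\End_C(P^+).$$
The ideal $IZ^+$ lies in the Jacobson radical of $Z^+$, and $A^+$ is a finite $Z^+$-module. So $IA^+$ lies in the Jacobson radical of $A^+$. This proves (1), and (2) follows from Step 3.
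\end{proof}

We shall apply this with the generic splitting as the second block.

\begin{definition}(Successor)
Let $A$ be admissible of degree $d$. Let $\rho:A\to\End_C(P)$ be a splitting, where $C$ is an affine $K$-algebra, and let $n\geq0$. The \emph{$n$-successor} of $(C,P)$ is the pair given by $C^+=C\otimes_KK[U_{nd}^{\,2d-1}]$ and
\begin{equation}\label{succ}
P^+=(P\otimes_CC^+)\oplus\bigoplus_{j=1}^{d-1}(P\otimes_C\gamma_j)\oplus\bigoplus_{j=d}^{2d-1}(\Omega^d\otimes_\Omega\gamma_j).
\end{equation}
Here $\gamma_j$ is the invertible $C^+$-module which comes from the $j$-th new factor. The ring $A$ acts on $P$ through $\rho$ and on $\Omega^d$ through the generic splitting $\omega$.
\end{definition}

\begin{corollary}\label{step}
Let $A$ be admissible of degree $d$. Suppose we are given a nonempty finite family of splittings $A\to\End_{C_\mu}(P_\mu)$ over affine $K$-algebras, and integers $n_\mu\geq0$. Let $(C_\mu^+,P_\mu^+)$ be the $n_\mu$-successor of $(C_\mu,P_\mu)$. Then there is an admissible ring $A^+\supset A$ of degree $2d^2$ such that
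\begin{enumerate}[\rm(1)]
\item the action of $A$ on each $P_\mu^+$ extends to a splitting of $A^+$, and $A^+\to\prod_\mu\End_{C_\mu^+}(P_\mu^+)$ is onto with kernel in the Jacobson radical;
\item $A^+aA^+=A^+$ for every nonzero $a\in A$;
\item an element of $A$ which is central in $A^+$ belongs to $k$.
\end{enumerate}
If $A_0\subset A_1\subset\cdots$ is a chain in which each ring is obtained in this way from the preceding one, then $\bigcup A_i$ is a simple Ore domain with centre $k$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{lifting} over the ring $\prod C_\mu^+$. On the factor $C_\mu^+$ take
\begin{align*}
P_1&=P_\mu\otimes_{C_\mu} C_\mu^+, & V_1&=C_\mu^+\oplus\gamma_1\oplus\cdots\oplus\gamma_{d-1},\\
P_2&=\Omega^d\otimes_\Omega C_\mu^+, & V_2&=\gamma_d\oplus\cdots\oplus\gamma_{2d-1}.
\end{align*}
This gives (1) and (3). A maximal two-sided ideal of $A^+$ contains the Jacobson radical. So it is the annihilator of $P_\mu^+/\mathfrak nP_\mu^+$ for some $\mu$ and some maximal ideal $\mathfrak n$ of $C_\mu^+$. A nonzero $a\in A$ acts invertibly on the last summand in \eqref{succ}, hence lies in no such ideal. This proves (2).

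The union of the chain is an Ore domain because each $A_i$ is. It is simple by (2), and its centre is $k$ by (3).
\end{proof}

\section{Main results}

We can now determine the stable rank of the limit. The rank of a module over an Ore domain is its dimension after extension to the division ring of fractions.

\begin{proof}[Proof of Theorem \ref{A}]
The variety $\Af^n\times U_n$ is defined over $K_0$. Let $A_0$ be its coordinate ring over $K_0$. It is a subring of a purely transcendental extension of $k$, so it is admissible of degree $1$. Let $L$ be the invertible $A_0$-module given by $\gamma$, and let $u=\prod_{i=1}^nx_i(x_i-1)$.

Restriction to $\Af^n\times\{o\}$ and to $\{0\}\times U_n$ maps $A_0$ to the model rings $K[\Af^n]$ and $K[U_n]$. We use the three splittings $(C,P)$ of $A_0$ in the table below. To each we attach a map $v:Q\to Q'$ of projective $A_0$-modules and a submodule $J\subset Q'$.
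$$
\begin{array}{c|cc|cccc}
 & C & P & Q & Q' & v & J\\ \hline
\text{(a)} & K[\Af^n] & C & A_0^n & A_0 & (x_1-a_1,\ldots,x_n-a_n) & uA_0\\
\text{(b)} & K[U_n] & \gamma & A_0^n & L^{-1} & 0 & Q'\\
\text{(c)} & K[U_n] & C & L^{\oplus n} & A_0 & 0 & Q'
\end{array}
$$
Apply Corollary \ref{step} repeatedly to this family, always taking $n$-successors. We get admissible rings $A_0\subset A_1\subset\cdots$ of degrees $d_0=1$, $d_{i+1}=2d_i^2$. Their union $R$ is a simple Ore domain with centre $k$.

For each line of the table we also get a splitting of $A_i$ on a module $P_i$ over a model ring $C_i$. By induction $\dim C_i=nd_i$, since $nd_i+(2d_i-1)nd_i=nd_{i+1}$. Lemma \ref{upper} and Corollary \ref{step}(1) give $\sr(A_i)\leq n+1$ for $i\geq1$. Hence $\sr(R)\leq n+1$.

\smallskip\noindent
{\bf Claim.} For each line of the table, there is no $R$-linear map $f:Q\otimes_{A_0}R\to Q'\otimes_{A_0}R$ with image in $JR$ such that $v\otimes1+f$ is onto.

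\smallskip
We first construct $C_i$-linear surjections $\pi_i:Q'\otimes_{A_0}P_i\to C_i$ such that
\begin{equation}\label{inv}
\pi_i(J\otimes P_i)\subset hC_i\quad\text{and}\quad s_i=\pi_i\circ(v\otimes1):Q\otimes_{A_0}P_i\to C_i\ \text{is obstructed}.
\end{equation}
Here $h$ is as in Definition \ref{model}. Thus $h=u$ in (a), and $h=1$ in (b) and (c).

In each case $Q'\otimes P_0=C_0$, and we let $\pi_0$ be the identity. In (a) the image of $s_0$ is $\m$. In (b) and (c) the module $Q\otimes P_0=\gamma^{\oplus n}$ maps onto $\m$. So \eqref{inv} holds for $i=0$.

The decomposition \eqref{succ} of $P_{i+1}$ is stable under $A_0$. Define $\pi_{i+1}$ to be $\pi_i\otimes1$ on the first summand and zero on the others. The first condition in \eqref{inv} is then preserved. Further,
$$Q\otimes_{A_0}P_{i+1}=\big((Q\otimes_{A_0}P_i)\otimes_{C_i}C_{i+1}\big)\oplus\bigoplus_{j=1}^{2d_i-1}(F_j\otimes_{C_i}\gamma_j),$$
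and $s_{i+1}=(s_i,0,\ldots,0)$. Each $F_j$ is either $Q\otimes_{A_0}P_i$ or $(Q\otimes_{A_0}\Omega^{d_i})\otimes_\Omega C_i$. The former has rank $nd_i$ because $s_i$ is obstructed. So has the latter, because $Q$ has rank $n$ and $A_0$ acts on $\Omega^{d_i}$ through its fraction field. By Lemma \ref{persist}, $s_{i+1}$ is obstructed.

Now suppose that $f$ exists. Then $f$ and a right inverse of $v\otimes1+f$ are defined over some $A_i$, and we may assume that the image of $f$ lies in $JA_i$. Apply $-\otimes_{A_i}P_i$ to $v\otimes1+f$ and compose with $\pi_i$. The result is a surjection $Q\otimes_{A_0}P_i\to C_i$. By \eqref{inv} it is congruent to $s_i$ modulo $h$, so it is obstructed. This contradicts Proposition \ref{notonto}, and the claim is proved.

\smallskip
The row $(x_1-a_1,\ldots,x_n-a_n,u)$ is unimodular over $A_0$. By line (a) it is not reducible over $R$. Therefore $\sr(R)=n+1$.

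The module $L^{-1}\otimes_{A_0}R$ is generated by $z_0,\ldots,z_n$, and by line (b) it is not generated by $n$ elements. It is projective of rank one, so it has a nonzero map to $R$, and any such map is injective. This proves (2). By line (c) the module $L^{\oplus n}\otimes_{A_0}R$ satisfies (3).
\end{proof}

The Krull dimensions of the rings $C_i$ tend to infinity. In view of Lemma \ref{upper} this is unavoidable in our method when $n\geq2$. We do not know the answers to the following.

\begin{question}\label{question}
Is there a simple noetherian domain of stable rank greater than two? Is there a simple Ore domain of stable rank greater than two which is finitely generated as an algebra over a field?
\end{question}

\section{An example}

In this section we construct the ring of Theorem \ref{B}. For $N\geq3$ let $W\subset\Af_K^{2N+1}$ be the smooth quadric
$$x_1y_1+\cdots+x_Ny_N=u(1-u).$$
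It is covered by the open sets $W_u$ and $W_{1-u}$, and the row $x=(x_1,\ldots,x_N)$ is unimodular on their intersection $W^\circ$. The closed subscheme $Y=\{x=0\}$ is the disjoint union of $Y_0=\{x=0,\,u=0\}$ and $Y_1=\{x=0,\,u=1\}$. Both are affine $N$-spaces with trivial normal bundle in $W$.

Let $X=\prod U_{m_j}$ be a finite product, possibly empty. We again write $o$ for its base point.

\begin{lemma}\label{odd}
The class of $Y_0\times\{o\}$ in $\CH_N(W\times X)$ is not divisible by $2$.
\end{lemma}

\begin{proof}
Let $\overline W\subset\PP^{2N+1}$ be the smooth quadric $\sum x_iy_i=u(t-u)$ and $H$ its hyperplane section $t=0$. Let $\overline X=\prod\PP^{m_j}$. Consider the $N$-dimensional linear subspaces $l_0=\{y=0,\,u=0\}$ and $l_1=\{y=0,\,u=t\}$ of $\overline W$. For $\xi\in\CH_N(\overline W\times\overline X)$ put
$$\delta(\xi)=\deg\big(\xi\cdot([l_0\times\overline X]-[l_1\times\overline X])\big).$$
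The subspaces $l_0$ and $l_1$ meet $H$ transversally in the same subspace. By the projection formula $\delta$ vanishes on cycles supported on $H\times\overline X$. If $\xi$ is supported on $\overline W\times(\overline X\setminus X)$, then the intersection is represented by a zero-cycle on that set, and its degree is even by Lemma \ref{symbols}(2). By the localization sequence $\delta$ induces a homomorphism $\CH_N(W\times X)\to\ZZ/2$.

The closure of $Y_0$ meets $l_0$ transversally in one rational point and does not meet $l_1$. So this homomorphism takes the value $1$ on $[Y_0\times\{o\}]$.
\end{proof}

\begin{lemma}\label{even}
If $E$ is a vector bundle on $W\times X$ and $j>\dim X$, then $c_j(E)$ is divisible by $2$ in the Chow ring.
\end{lemma}

\begin{proof}
The map $x:W\setminus Y\to\Af^N\setminus\{0\}$ is a Zariski locally trivial bundle of affine spaces. By homotopy invariance and localization, $K_0(X)\to K_0((W\setminus Y)\times X)$ is onto; here $K_0(-)$ denotes the Grothendieck group. So $[E]=p^*\eta+\iota_*\xi$, where $p:W\times X\to X$ is the projection, $\iota:Y\times X\to W\times X$ is the inclusion, $\eta\in K_0(X)$ and $\xi\in K_0(Y\times X)$.

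We use the Riemann--Roch theorem without denominators (\cite{ful}, Theorem 15.3). If $F$ is a bundle on $Y\times X$ with Chern roots $f_1,\ldots,f_r$ and the normal bundle has Chern roots $n_1,\ldots,n_N$, it says that $c(\iota_*[F])=1+\iota_*\Phi$. Here $\Phi$ is the integral power series defined by
$$1+n_1\cdots n_N\,\Phi=\prod_{l=1}^r\ \prod_{S\subset\{1,\ldots,N\}}\Big(1+f_l-\sum_{i\in S}n_i\Big)^{(-1)^{|S|}}.$$
The logarithm of the inner product is an $N$-fold finite difference of $\log(1+f_l)$. So at $n_1=\cdots=n_N=0$ we get
$$\Phi=(-1)^{N-1}(N-1)!\sum_{l=1}^r(1+f_l)^{-N}.$$
Our normal bundle is trivial and $N\geq3$. Hence $c(\iota_*\xi)\equiv1$ modulo $2$. Thus $c_j(E)\equiv p^*c_j(\eta)$ modulo $2$, and $c_j(\eta)=0$ for $j>\dim X$.
\end{proof}

\begin{proposition}\label{nopatch}
Let $G$ be a vector bundle of rank $\dim X$ on $X$ which maps onto the ideal of $o$. There is no vector bundle $E$ on $W\times X$ with a map $s:E\to\OO$ such that $s$ is onto over $W_u\times X$, while over $W_{1-u}\times X$ one has $E\simeq\OO^N\oplus G$ and $s=(x,0)$.
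\end{proposition}

\begin{proof}
The zero scheme of such an $s$ is $Y_0\times X$. Its normal bundle is the summand $\OO^N$ of $E^*$, with quotient $G^*$. The top Chern class of $G^*$ is $[o]$. By the excess intersection formula (\cite{ful}, Theorem 6.3 and \S14.1) the top Chern class of $E^*$ is the direct image of the top Chern class of this quotient. Thus
$$c_{N+\dim X}(E^*)=[Y_0\times\{o\}].$$
This is impossible by Lemmas \ref{odd} and \ref{even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We start with $A_0=k$ and apply Corollary \ref{step} repeatedly, adding one splitting to the family at each step. The degrees are again $d_0=1$, $d_{i+1}=2d_i^2$.

Suppose that $A_i$ has been constructed. Put $n=i+2$, $d=d_{i+1}$ and $N=(n-1)d+1$. Then $N\geq3$. Let $W$ be the quadric for this $N$. Add to the family the generic splitting of $A_i$, with scalars extended from $\Omega$ to $C=K[W^\circ]$. We call this the member of index $n$. For this member we take the $0$-successor in the passage from $A_i$ to $A_{i+1}$, and the $n$-successor at all later steps. The union $R$ of the resulting chain is a simple Ore domain with centre $k$.

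Now fix $n\geq2$, with $i,d,N,W$ as above. The member of index $n$ gives a splitting of $A_{i+1}$ on a free module $C^d$. By Corollary \ref{step}(1) there is a row $v$ of length $n$ over $A_{i+1}$ which acts in this splitting as the surjection
$$x\oplus\mathrm{id}:(C^d)^n=C^N\oplus C^{d-1}\longrightarrow C\oplus C^{d-1}=C^d,$$
and acts as $(1,0,\ldots,0)$ in the other members of the family. It is unimodular modulo the Jacobson radical, hence unimodular.

For $j\geq i+1$ the member of index $n$ is a splitting $\rho_j$ of $A_j$ over $W^\circ\times X$, where $X$ is a product of varieties $U_m$. By \eqref{succ} its module is the restriction of a bundle $\mathcal P=\OO^d\oplus\zeta$ on $W\times X$, with $\zeta$ pulled back from $X$. The ring $A_{i+1}$ preserves both summands and acts on the first through the splitting above. Moreover $G=\zeta^{\oplus n}$ has rank $\dim X$ and maps onto the ideal of $o$ in $X$. For $j=i+1$ this is clear, as $X$ is a point and $\zeta=0$. It passes from $j$ to $j+1$ by Lemma \ref{persist}, applied to the model ring $K[X]$.

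Suppose that $v$ is the first row of a matrix in $\GL_n(R)$. This matrix lies in $\GL_n(A_j)$ for some $j\geq i+1$. Its image under $\rho_j$ is an automorphism $\alpha$ of $\mathcal P^n$ over $W^\circ\times X$ with $\mathrm{pr}_1\circ\alpha=\rho_j(v)$. Let $\pi:\mathcal P\to\OO^d$ be the projection. Consider the two maps $\mathcal P^n=\OO^N\oplus\OO^{d-1}\oplus G\to\OO^d$ given by
$$\varphi_1=(x\oplus\mathrm{id},0)\ \text{ over }W_{1-u}\times X,\qquad\varphi_2=\pi\circ\mathrm{pr}_1\ \text{ over }W_u\times X.$$
On the overlap $\varphi_2\circ\alpha=\varphi_1$. Patching along $\alpha$ gives a vector bundle $E'$ on $W\times X$ and a map $\varphi:E'\to\OO\oplus\OO^{d-1}$. Its component $E'\to\OO^{d-1}$ is onto everywhere. Let $E$ be the kernel of this component and $s:E\to\OO$ the restriction of the other component. Then $s$ is onto over $W_u\times X$, and over $W_{1-u}\times X$ we have $E=\OO^N\oplus G$ and $s=(x,0)$. This contradicts Proposition \ref{nopatch}.

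So $v$ is not a row of an invertible matrix over $R$. The kernel of $v:R^n\to R$ is therefore a stably free module of rank $n-1$ which is not free. Also $v$ is not reducible. Since $n$ was arbitrary, $\sr(R)=\infty$.
\end{proof}

Since $\sr(k)=1$, Theorems \ref{A} and \ref{B} give the following.

\begin{corollary}
For every field $k$, each of the values $1,2,3,\ldots,\infty$ is the stable rank of a simple Ore domain with centre $k$.
\end{corollary}

\end{document}
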